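\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Knaster's problem for orthonormal frames]{Knaster's problem for orthonormal frames and many functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K(m,k)$ be the least $n$ such that every continuous map $S^{n-1}\to\R^m$ is constant on some $k$ orthonormal vectors.
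Knaster's conjecture predicts $K(m,k)=m+k-1$, while the classical upper bounds have order $mk$.
We prove that $K(m,k)\leq (2+o(1))m$ whenever $k=o(m^{1/4})$, and that $K(m,k)\leq 38m+228k\sqrt m$ for all $m$ and $k$.
In particular, we determine $K(m,k)$ up to an absolute constant factor for $m\geq k^2$.
The second bound has an analogue for the Dyson--Yang problem on orthogonal diameters.
Both proofs use Euler classes over configuration spaces that are much larger than the Stiefel manifold.
\end{abstract}

\maketitle

%-------------------------------------------------------------
\section{Introduction}
%-------------------------------------------------------------

In 1942 Kakutani \cite{Kakutani} circumscribed a cube about an arbitrary convex body in $\R^3$.
He did so by showing that a continuous function on the $2$-sphere takes equal values at some three orthonormal vectors.
Five years later Knaster \cite{Knaster} proposed a common generalisation of this fact and of the Borsuk--Ulam theorem: if $n=m+k-1$, then every continuous map $S^{n-1}\to\R^m$ should be constant on a rotated copy of any given set of $k$ points of the sphere.
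For arbitrary point sets this is false.
Counterexamples were found by Makeev, by Babenko \& Bogatyi, by Chen \cite{Chen}, by Kashin \& Szarek \cite{KS}, and by Hinrichs \& Richter \cite{HR}; the last paper also surveys the history.
These examples do not concern the configuration with which the subject began, the orthonormal frame.
That configuration is the topic of this paper.

\subsection{What is Knaster's problem for orthonormal frames?}
Throughout, $m\geq 1$ and $k\geq 2$ are integers, and $S(V)$ is the unit sphere of a Euclidean space $V$.
The problem is to find \emph{the least dimension $n=K(m,k)$ such that for every continuous map $f\colon S(\R^n)\to\R^m$ there are orthonormal vectors $x_1,\dots,x_k$ with}
\[
f(x_1)=\dots=f(x_k).
\]
A companion problem goes back to Dyson \cite{Dyson} and Yang \cite{Yang}.
It asks for the least dimension $K^{\pm}(m,k)$ in which $f$ can always be made constant on all $2k$ points $\pm x_1,\dots,\pm x_k$.
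By restriction, both properties persist in all larger dimensions.

\medskip
Linear maps give the lower bound
\begin{equation}\label{eq:lower}
m+k-1\leq K(m,k)\leq K^{\pm}(m,k).
\end{equation}
Indeed, if a linear map is constant on $k$ orthonormal vectors, then its kernel has dimension at least $k-1$.
Knaster's conjecture for orthonormal frames says that the first inequality in \eqref{eq:lower} is an equality.

\subsection{What is known?}
Equality holds for $m=1$ by the theorem of Yamabe \& Yujob\^o \cite{YY}, for $k=2$ by Hopf \cite{Hopf}, and for $k=3$ by Yang \cite{Yang57}.
Upper bounds for general $m$ and $k$ have been studied since the work of Yang \cite{Yang}; see Volovikov \cite{Vol92}, Crabb \& Jaworowski \cite{CJ}, and Basu \& Kundu \cite{BK}.
All the general bounds known to us have order $mk$.
For an odd prime $k$ they are approximately $m(k-1)/2$.
Thus each additional function costs one dimension according to Knaster, but a number of dimensions proportional to $k$ according to these theorems.

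\subsection{Why is the Stiefel manifold not enough?}\label{sec:stiefel}
In the usual approach a group permutes the vectors of a frame, and one excludes equivariant maps from the Stiefel manifold $V_k(\R^n)$ to $S(W^{\oplus m})$.
Here $W\subseteq\R^k$ is the hyperplane of vectors with coordinate sum zero.

\medskip
For an odd prime $k$ and the group $\Z/k$, this approach cannot remove the factor $k$.
With $\zeta=e^{2\pi\ii/k}$, the assignment $(x_1,\dots,x_k)\mapsto k^{-1/2}\sum_j\zeta^jx_j$ is an equivariant map to the free $\Z/k$-sphere $S(\C^n)$.
If $2n\leq m(k-1)$, then this sphere maps equivariantly to $S(W^{\oplus m})$ for reasons of dimension and connectivity.

\medskip
We will instead make $f$ constant on a set of far more than $k$ points, and find the frame inside that set.

%-------------------------------------------------------------
\section{Statements of the main results}
%-------------------------------------------------------------

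The gap between $m+k-1$ and $mk$ raises the following questions:
\begin{compactitem}[\quad --]
\item Does $\limsup_{m\to\infty}K(m,k)/m$ stay bounded as $k$ grows?
\item How many orthonormal vectors are guaranteed in one fibre when $m$ is a fixed small fraction of $n$? Bounds of order $mk$ give only a constant number.
\item Are the answers the same for orthogonal diameters?
\end{compactitem}

\medskip
Our first theorem answers the first question.
It provides a single fibre that contains every configuration close to an orthonormal frame.
The proof is in Section \ref{sec:proofA}.

\begin{theorem}\label{th:A}
Let $0<\delta\leq 1$, and set $c:=\delta\, 4^{-8/\delta}/1000$.
Assume that
\[
n\geq (2+\delta)m\qquad\text{and}\qquad n\geq k^4/c^2 .
\]
Then every continuous map $f\colon S(\R^n)\to\R^m$ has a fibre $F$ with the following property.
For all real numbers $z_{ij}$, $1\leq i<j\leq k$, with $\sum_{i<j}|z_{ij}|\leq c$, there are points $x_1,\dots,x_k\in F$ such that $\ip{x_i}{x_j}=z_{ij}$ for all $i<j$.
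\end{theorem}

Taking all $z_{ij}=0$ and letting $\delta$ tend to zero, we obtain Knaster's prediction up to a factor $2+o(1)$.

\begin{corollary}\label{cor:A}
If $m\to\infty$ and $k=o(m^{1/4})$, in particular if $k$ is fixed, then
\[
m+k-1\leq K(m,k)\leq (2+o(1))\,m .
\]
\end{corollary}

The fibre in Theorem \ref{th:A} is supplied by the next proposition, proved in Section \ref{sec:proofP}.
It is related to Gromov's waist theorem \cite{Gromov,Memarian}.
It says that some fibre carries a measure which is spread out in direction and at every scale.

\begin{proposition}\label{prop:measure}
Let $L:=n-m-1\geq 1$ and $0<\alpha<L$.
For every continuous map $f\colon S(\R^n)\to\R^m$ there is a Borel probability measure $\mu$, supported on one fibre of $f$, such that
\begin{compactenum}[\rm\quad (1)]
\item $\int\ip{z}{x}^2\,d\mu(x)\leq |z|^2/L$ for all $z\in\R^n$, and
\item $\int \exp\big(-|x-y|^2/(2\tau)\big)\,d\mu(x)\leq (L\tau)^{\alpha/2}$ for all $y\in\R^n$ and $\tau>0$.
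\end{compactenum}
\end{proposition}

Our second theorem has a larger constant, but it covers all values of the parameters and also applies to diameters.
Its proof, in Section \ref{sec:proofB}, is independent of the first.

\begin{theorem}\label{th:B}
Let $\ell\geq1$ be an integer, let $h\geq 1$ be a power of two, and let $k\leq h\ell$.
Then
\[
K(m,k)\leq 38h\,(m+\ell^2-\ell+2)
\qquad\text{and}\qquad
K^{\pm}(m,k)\leq 38h\,(2m+\ell^2-\ell+2).
\]
\end{theorem}

For $\ell=1$ these bounds have the classical order $mk$.
Better choices of $\ell$, made in Section \ref{sec:proofC}, give the following.

\begin{corollary}\label{cor:B}
For all $m\geq 1$ and $k\geq 2$ the following statements hold.
\begin{compactenum}[\rm\quad (1)]
\item $K(m,k)\leq 38(m+k^2)$ and $K^{\pm}(m,k)\leq 38(2m+k^2)$.
\item $K(m,k)\leq 38m+228k\sqrt m$ and $K^{\pm}(m,k)\leq 76m+323k\sqrt m$.
\end{compactenum}
\end{corollary}

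By \eqref{eq:lower} and part (1), both $K(m,k)$ and $K^{\pm}(m,k)$ have order $m$ for $m\geq k^2$, with absolute constants.
By part (2), if $m\leq n/76$, then some fibre contains $\lfloor n/(456\sqrt m)\rfloor$ orthonormal vectors.
For $m$ proportional to $n$ this number has order $\sqrt n$.
We do not determine the exact value of $K(m,k)$; Section \ref{sec:remarks} describes what remains.

\medskip
We end the list with two geometric consequences.

\begin{corollary}\label{cor:geom}
\
\begin{compactenum}[\rm\quad (1)]
\item Let $0\leq s<1$ and $n\geq 38m+228k\sqrt m+1$. Then every continuous map $f\colon S(\R^n)\to\R^m$ is constant on some $k$ unit vectors with all pairwise inner products equal to $s$.
\item Let $n\geq 38m+228k\sqrt m$. Then for any $m$ convex bodies in $\R^n$ there are orthonormal vectors $x_1,\dots,x_k$ such that the projection of each body to their span has a circumscribed cube with edges parallel to $x_1,\dots,x_k$.
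\end{compactenum}
For fixed $k$ and $m\to\infty$, dimension $(2+o(1))m$ suffices in both statements.
\end{corollary}

\begin{proof}
Apply Corollaries \ref{cor:B} and \ref{cor:A}.
For (1) use the map $y\mapsto f(\sqrt{1-s}\,y,\sqrt s)$ on $S(\R^{n-1})$.
For (2) use the map that lists the widths of the bodies in a given direction.
\end{proof}

%-------------------------------------------------------------
\section{From a coincidence problem to Euler classes:\\ Two CS\,/\,TM schemes}
%-------------------------------------------------------------

In this section we set up one configuration space\,/\,test map (CS\,/\,TM) scheme for each of the main theorems.
All homology and cohomology has coefficients in $\F_2$.
A map $f$ on $S(\R^n)$ is always extended continuously to $\R^n$, by $f(rx):=rf(x)$ for $r\geq 0$.

\subsection{The scheme of labelled trees}

A \emph{word} is a sequence of signs.
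We write $|w|$ for the length of a word $w$, and $w[j]$ for the word formed by its first $j$ signs.
For a finite non-empty word $w$, let $\overline w$ be the word obtained by changing the last sign.

\medskip
The words of length at most $d$ are the vertices of a rooted binary tree.
Its automorphism group $G_d$ has order $2^{2^d-1}$.
Let $T_d$ be the set of non-empty words of length at most $d$.
For $n\geq 2$ put
\begin{align*}
Y_d&:=\{v\colon T_d\to S(\R^n)\ :\ v(\overline w)=-v(w)\text{ for all }w\}\cong S(\R^n)^{2^d-1},\\
U_d&:=\{u\colon T_d\to \R^{n-1}\ :\ u(\overline w)=-u(w)\text{ for all }w\}.
\end{align*}
The group $G_d$ acts on both spaces by permuting the words.
The next lemma is the Borsuk--Ulam theorem of Gromov \cite{Gromov}; see also Memarian \cite{Memarian}.
We include the short proof.

\begin{lemma}\label{lem:tree}
Every continuous $G_d$-equivariant map $Y_d\to U_d$ has a zero.
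\end{lemma}

\begin{proof}
A non-trivial automorphism sends some word $w$ to $\overline w$, so the action on $Y_d$ is free.
Equivariant maps are the sections of the vector bundle $Y_d\times_{G_d}U_d\to Y_d/G_d$, whose rank equals the dimension of its base.
Let $\pi\colon\R^n\to\R^{n-1}$ forget the last coordinate.
The equivariant map $v\mapsto\pi\circ v$ vanishes exactly when every label is $\pm e_n$.
These $2^{2^d-1}$ zeros are non-degenerate and form one orbit.
Hence the mod $2$ Euler class of the bundle is non-zero.
\end{proof}

\begin{theorem}\label{th:tree}
Let $L:=n-m-1\geq 1$, let $f\colon\R^n\to\R^m$ be continuous, and let $\lambda_1,\lambda_2,\dots$ be a summable sequence of positive numbers.
The finite non-empty words can be labelled by unit vectors $v(w)$, with $v(\overline w)=-v(w)$, so that the points
\[
x(w):=\sum_{1\leq j\leq |w|}\lambda_j\,v(w[j]),
\]
defined for finite and infinite words, have the following properties.
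\begin{compactenum}[\rm\quad (1)]
\item For every infinite word $\omega$ and every integer $t\geq0$, the vectors $v(\omega[tL+i])$, $1\leq i\leq L$, are orthonormal and orthogonal to $x(\omega[tL])$.
\item The value $f(x(\omega))$ is the same for all infinite words $\omega$.
\end{compactenum}
\end{theorem}

\begin{proof}
Fix $d$, and let $v\in Y_d$ and $w\in T_d$.
Denote by $a(w)$ the average of $f(x(w'))$ over all words $w'$ of length $d$ that begin with $w$.
Write $|w|=tL+i$ with $1\leq i\leq L$.
Let $b(w)\in\R^L$ consist of the inner products of $v(w)$ with the $i$ vectors
\[
x(w[tL]),\ v(w[tL+1]),\ \dots,\ v(w[tL+i-1]),
\]
followed by $L-i$ zeros.
These $i$ vectors are the same for $w$ and $\overline w$.
Therefore
\[
u(w):=\big(a(w)-a(\overline w),\,b(w)\big)\in\R^m\oplus\R^L=\R^{n-1}
\]
defines an element of $U_d$.
The map $v\mapsto u$ is continuous and equivariant, so it has a zero $v^d$ by Lemma \ref{lem:tree}.

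\medskip
The labelling $v^d$ satisfies the orthogonality relations in (1) up to depth $d$.
The average at a vertex is the mean of the averages at its two children, and these are equal.
Hence $f$ is constant on the points $x^d(w)$, $|w|=d$, determined by $v^d$.

\medskip
Choose a subsequence of depths along which $v^d(w)$ converges for every finite non-empty word $w$, and call the limit $v(w)$.
Then (1) holds.
Since $\sum\lambda_j<\infty$, the points $x^d(\omega[d])$ converge to $x(\omega)$ along this subsequence for every $\omega$.
Now (2) follows from the continuity of $f$.
\end{proof}

\subsection{The scheme of overlapping frames}\label{sec:scheme2}

Let $\ell\geq1$, let $h$ be a power of two, and set $M:=2^\ell$ and $r:=\binom{\ell}{2}$.
Let $H$ be an elementary abelian group of order $h$, with characters $\eta_1,\dots,\eta_h\colon H\to\{\pm1\}$.
Let $B:=\F_2^\ell$, with basis $b_1,\dots,b_\ell$, and put
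\[
A:=H\times B,\qquad D:=\{0\}\cup\{b_i+b_j: 1\leq i<j\leq\ell\}\subseteq B .
\]
Thus $|D|=r+1$.
We write $\mathbf 1_{d=0}$ for the indicator of $d=0$.

\medskip
The configuration space $X$ consists of all $h$-tuples $y=(y_1,\dots,y_h)$ of maps $y_a\colon B\to\R^n$ such that
\begin{align}
\sum_{b\in B}\ip{y_a(b)}{y_a(b+d)}&=M\,\mathbf 1_{d=0}&&\text{for all $a$ and all $d\in D$,}\label{eq:X1}\\
\ip{y_a(b)}{y_{a'}(b+d)}&=0&&\text{for all $a\neq a'$, $b\in B$ and $d\in D$.}\label{eq:X2}
\end{align}
It is a compact real algebraic set.
Note that \eqref{eq:X1} requires orthonormality only on average.
The group $A\times\{\pm1\}$ acts on $X$: the element $(u,b',\varepsilon)$ replaces $y_a(b)$ by $\varepsilon\,\eta_a(u)\,y_a(b+b')$.
To a configuration $y$ we associate the map
\[
x_y\colon A\to\R^n,\qquad x_y(u,b):=h^{-1/2}\sum_{a=1}^h\eta_a(u)\,y_a(b).
\]
The group $A$ acts on $x_y$ by translating the argument, and $-1$ acts by changing the sign.

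\medskip
Let $W_A$ and $W_B$ be the spaces of real functions with sum zero on $A$ and on $B$.
Both are representations of $A$, by translation.
The test spaces are
\[
V:=W_B^{\oplus h(r+1)}\oplus W_A^{\oplus m}
\qquad\text{and}\qquad
V^{\pm}:=V\oplus\map(A,\R^m).
\]
We regard $V^\pm$ as a representation of $A\times\{\pm1\}$, in which $-1$ fixes $V$ and negates the second summand.

\medskip
Call a space \emph{$j$-acyclic} if its reduced cohomology vanishes in all degrees $-1,0,\dots,j$.
In degree $-1$ this means that the space is non-empty.
The cohomological step in the next proof is Volovikov's lemma \cite{Vol96}.

\begin{theorem}\label{th:scheme2}
If $X$ is $(\dim V-1)$-acyclic, then every continuous map $f\colon S(\R^n)\to\R^m$ is constant on some $h\ell$ orthonormal vectors.
If $X$ is $(\dim V^\pm-1)$-acyclic, then every such map is constant on a set consisting of $h\ell$ orthonormal vectors and their negatives.
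\end{theorem}

\begin{proof}
We define an $A$-equivariant test map $\Phi\colon X\to V$.
Its first $h(r+1)$ components are the functions
\[
b\longmapsto\ip{y_a(b)}{y_a(b+d)}-\mathbf 1_{d=0},\qquad 1\leq a\leq h,\ d\in D,
\]
which belong to $W_B$ by \eqref{eq:X1}.
Its component in $W_A^{\oplus m}$ is $f\circ x_y$ minus its mean value.

\medskip
The representation $V$ is a sum of non-trivial characters.
Hence its mod $2$ Euler class is a product of non-zero linear forms in the polynomial ring $H^*(\mathrm BA)$, and is non-zero.
(Each summand $W_A$ contributes the top Dickson polynomial; compare \cite[Sec.\,4.1]{BC}.)
By the acyclicity assumption, no non-zero differential in the Serre spectral sequence of $\mathrm EA\times_AX\to\mathrm BA$ reaches the bottom row in degree $\dim V$.
So the vector bundle $\mathrm EA\times_A(X\times V)$ has non-zero Euler class, and $\Phi$ has a zero $y$.

\medskip
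The equation $\Phi(y)=0$ and \eqref{eq:X2} show that the $h\ell$ vectors $y_a(b_i)$ are orthonormal.
The matrix $(h^{-1/2}\eta_a(u))_{u,a}$ is orthogonal.
Therefore the $h\ell$ vectors $x_y(u,b_i)$, $u\in H$, $1\leq i\leq\ell$, are orthonormal too, and $f$ is constant on them.

\medskip
For the second statement write $f=f^++f^-$ with $f^+$ even and $f^-$ odd.
Form $\Phi$ using $f^+$, and append the component $f^-\circ x_y$.
This gives an $(A\times\{\pm1\})$-equivariant map $X\to V^\pm$.
Since $V^\pm$ is also a sum of non-trivial characters, the same argument gives a zero.
On the resulting frame $f^+$ is constant and $f^-$ vanishes.
\end{proof}

%-------------------------------------------------------------
\section{Proofs of Proposition \ref{prop:measure} and Theorem \ref{th:A}}
%-------------------------------------------------------------

\subsection{Proof of Proposition \ref{prop:measure}}\label{sec:proofP}

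The measure will be the law of the endpoint of a random walk down the tree.
Martingales were used in connection with waist inequalities for complex-analytic sets by Klartag \cite{Klartag}.

\medskip
Put $q:=\alpha/L\in(0,1)$ and $\sigma_t:=(1-q)q^{t-1}/L$ for $t\geq1$, so that $\sum_t\sigma_t=1/L$.
Apply Theorem \ref{th:tree} with $\lambda_j:=\sqrt{\sigma_t}$ for $(t-1)L<j\leq tL$.
Let $\omega$ be an infinite word of independent uniform signs, and write
\[
v_j:=v(\omega[j]),\qquad X_t:=x(\omega[tL]),\qquad \xi_t:=X_t-X_{t-1}=\sqrt{\sigma_t}\sum_{(t-1)L<j\leq tL}v_j .
\]
We have $X_0=0$, $|\xi_t|^2=L\sigma_t$ and $\xi_t\perp X_{t-1}$.
Hence $|x(\omega)|^2=\sum_tL\sigma_t=1$.
So the law $\mu$ of $x(\omega)$ is supported on one fibre of $f$ in $S(\R^n)$.

\medskip
Given $\omega[j-1]$, the vector $v_j$ takes two opposite values with equal probability.
Thus the random variables $\ip z{v_j}$ are orthogonal, and Bessel's inequality in each block gives
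\[
\EE\ip z{x(\omega)}^2=\sum_{t\geq1}\sigma_t\,\EE\sum_{(t-1)L<j\leq tL}\ip z{v_j}^2\leq\frac{|z|^2}{L}.
\]
This proves (1).
For (2), let $\EE_{t-1}$ denote expectation conditional on $\omega[(t-1)L]$.

\begin{claim}\label{claim:subgauss}
If the vector $z$ depends only on $\omega[(t-1)L]$, then
\[
\EE_{t-1}\exp\ip z{\xi_t}\leq\exp(\sigma_t|z|^2/2).
\]
\end{claim}

\begin{proof}
The number $\ip z{v_j}^2$ is determined by $\omega[j-1]$ for $j>(t-1)L$, and $\cosh s\leq e^{s^2/2}$.
Integrating out the signs one at a time, starting with the last, we get
\[
\EE_{t-1}\prod_{(t-1)L<j\leq tL}\exp\Big(\sqrt{\sigma_t}\,\ip z{v_j}-\tfrac12\sigma_t\ip z{v_j}^2\Big)\leq1 .
\]
It remains to use that the sum of $\ip z{v_j}^2$ over the block is at most $|z|^2$.
\end{proof}

Fix $y\in\R^n$ and $\tau>0$.
For $t\geq0$ put
\[
\tau_t:=\tau+\frac{q^{t-1}}{L}\qquad\text{and}\qquad \Psi_t:=\tau_t^{-\alpha/2}\exp\Big(-\frac{|X_t-y|^2}{2\tau_t}\Big).
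\]

\begin{claim}\label{claim:super}
For every $t\geq1$ we have $\EE_{t-1}\Psi_t\leq \Psi_{t-1}$.
\end{claim}

\begin{proof}
Let $z:=X_{t-1}-y$ and $u:=\sigma_t/\tau_t$.
Then $0<u\leq1-q$ and $\tau_{t-1}=\tau_t(1+u/q)$.
Expanding $|z+\xi_t|^2$ and applying Claim \ref{claim:subgauss} to $-z/\tau_t$ yields
\[
\EE_{t-1}\exp\Big(-\frac{|z+\xi_t|^2}{2\tau_t}\Big)\leq e^{-Lu/2}\exp\Big(-\frac{(1-u)|z|^2}{2\tau_t}\Big).
\]
Since $(1-u)(1+u/q)=1+u(1-q-u)/q\geq1$, we have $(1-u)/\tau_t\geq1/\tau_{t-1}$.
Moreover,
\[
e^{-Lu/2}\leq(1+u/q)^{-qL/2}=(\tau_t/\tau_{t-1})^{\alpha/2}.
\]
The claim follows from these three inequalities.
\end{proof}

Consequently $\EE\Psi_t\leq\Psi_0\leq\tau_0^{-\alpha/2}\leq L^{\alpha/2}$ for every $t$.
As $t\to\infty$ we have $\tau_t\to\tau$ and $X_t\to x(\omega)$, so dominated convergence gives (2). \qed

\subsection{Proof of Theorem \ref{th:A}}\label{sec:proofA}

We show that the inner products of independent points with law $\mu$ have a very smooth joint density.
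Deriving smoothness from Fourier decay is the method of Falconer \cite{Falconer} and Mattila \& Sj\"olin \cite{MS} for distance sets.
Here we also track the dependence on $n$.
This shows that the density cannot vanish on a neighbourhood of the prescribed point.

\begin{lemma}\label{lem:osc}
Let $\mu$ be as in Proposition \ref{prop:measure}, and let $a,b\colon S(\R^n)\to\C$ be Borel functions of modulus at most $1$.
Then for every real $t$ with $|t|\geq n$,
\[
\Big|\iint a(x)b(y)e^{\ii t\ip xy}\,d\mu(x)\,d\mu(y)\Big|\leq4^n\Big(\frac n{|t|}\Big)^{\alpha-n/2}.
\]
\end{lemma}

\begin{proof}
Denote the integral by $I$.
By conjugation we may assume that $t\geq n$.
Put
\[
\kappa:=n/t\leq1,\qquad s:=t(1+\kappa^2),\qquad \sigma:=\kappa/s.
\]
Let $\gamma$ be the centred Gaussian density on $\R^n$ with covariance $\sigma\,\mathrm{Id}$, and let $g,g'$ be independent with this density.
For unit vectors $x,y$, completing the square gives
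\begin{align*}
\EE\, e^{\ii s\ip{x+g}{y+g'}}
&=(1+s^2\sigma^2)^{-n/2}\exp\Big(\frac{\ii s\ip xy-s^2\sigma(|x|^2+|y|^2)/2}{1+s^2\sigma^2}\Big)\\
&=(1+\kappa^2)^{-n/2}\,e^{-n}\,e^{\ii t\ip xy}.
\end{align*}
Hence, with $\tilde a:=(a\mu)*\gamma$ and $\tilde b:=(b\mu)*\gamma$,
\[
I=(1+\kappa^2)^{n/2}e^n\iint_{\R^n\times\R^n}\tilde a(x)\tilde b(y)e^{\ii s\ip xy}\,dx\,dy .
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem, the last integral has modulus at most $(2\pi/s)^{n/2}\|\tilde a\|_2\|\tilde b\|_2$.
Both $|\tilde a|$ and $|\tilde b|$ are bounded pointwise by $\mu*\gamma$.
Proposition \ref{prop:measure}(2) with $\tau=2\sigma$ gives
\[
\|\mu*\gamma\|_2^2=(4\pi\sigma)^{-n/2}\iint e^{-|x-y|^2/(4\sigma)}\,d\mu(x)\,d\mu(y)\leq(4\pi\sigma)^{-n/2}(2L\sigma)^{\alpha/2}.
\]
Finally $s\sigma=\kappa$, $L\sigma\leq\kappa^2$ and $\alpha<n$, so that
\[
|I|\leq\Big(\frac{1+\kappa^2}{2\kappa}\Big)^{n/2}e^n\,(2\kappa^2)^{\alpha/2}\leq(\sqrt2\,e)^n\kappa^{\alpha-n/2}\leq4^n\kappa^{\alpha-n/2}.\qedhere
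\]
\end{proof}

Now let $\delta,c,m,k,n$ be as in Theorem \ref{th:A}, and put
\[
\beta:=\frac{\delta n}8,\qquad\alpha:=\frac n2+\beta,\qquad R:=4^{8/\delta}n,\qquad N:=\binom k2 .
\]
The assumptions give $n/2-m\geq\delta n/6$ and $n\geq16/c^2>24/\delta$.
Therefore $\alpha<L=n-m-1$.
Let $\mu$ be the measure from Proposition \ref{prop:measure}, and let $F$ be the fibre that supports it.

\medskip
Fix $z=(z_{ij})\in\R^N$ with $\|z\|_1\leq c$.
Let $x_1,\dots,x_k$ be independent points with law $\mu$, and consider the random vector
\[
Z:=\big(\ip{x_i}{x_j}-z_{ij}\big)_{i<j}\in\R^N .
\]
By Proposition \ref{prop:measure}(1),
\[
\EE\sum_{i<j}|\ip{x_i}{x_j}|\leq\frac N{\sqrt L}\leq\frac{k^2}{\sqrt{2n}}\leq c.
\]
So Markov's inequality gives
\begin{equation}\label{eq:mass}
\PP\big(\|Z\|_1\leq3c\big)\geq\tfrac12 .
\end{equation}

Set $\nu:=\lceil60cR\rceil=\lceil0.06\,\delta n\rceil$.
Since $2N+1\leq k^2\leq c\sqrt n\leq0.001\,\delta n$, we have
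\begin{equation}\label{eq:nu}
\nu+2N\leq0.061\,\delta n\leq\beta .
\end{equation}

\begin{claim}\label{claim:moment}
The characteristic function $\varphi(\theta):=\EE\,e^{\ii\ip\theta Z}$ satisfies
\[
\int_{\R^N}\|\theta\|_\infty^{\nu}\,|\varphi(\theta)|\,d\theta\leq2^{N+1}R^{\nu+N}.
\]
\end{claim}

\begin{proof}
Suppose that $\|\theta\|_\infty=|\theta_{ij}|\geq R$, and condition on all points other than $x_i$ and $x_j$.
Then $e^{\ii\ip\theta Z}=a(x_i)b(x_j)e^{\ii\theta_{ij}\ip{x_i}{x_j}}$ with $|a|=|b|=1$.
As $R\geq n$ and $4^nn^\beta=R^\beta$, Lemma \ref{lem:osc} gives $|\varphi(\theta)|\leq(R/\|\theta\|_\infty)^\beta$.
For all other $\theta$ we use $|\varphi|\leq1$.
The integral is therefore at most
\[
2^NN\int_0^\infty t^{\nu+N-1}\min\{1,(R/t)^\beta\}\,dt
=2^NR^{\nu+N}\Big(\frac N{\nu+N}+\frac N{\beta-\nu-N}\Big).
\]
By \eqref{eq:nu} both fractions lie between $0$ and $1$.
\end{proof}

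By Fourier inversion, $Z$ has a density $\rho$ of class $C^\nu$.
For $\|w\|_1\leq3c$ and all real $t$, Claim \ref{claim:moment} gives
\[
\Big|\frac{d^\nu}{dt^\nu}\rho(tw)\Big|\leq(2\pi)^{-N}\int|\ip\theta w|^\nu|\varphi(\theta)|\,d\theta\leq2\Big(\frac R\pi\Big)^N(3cR)^\nu .
\]

\medskip
Assume that no $k$ points of $F$ have the inner products $z_{ij}$.
Since $F^k$ is compact, $Z$ then avoids a neighbourhood of the origin, and $\rho$ vanishes on this neighbourhood.
Taylor's theorem gives
\[
\rho(w)\leq2\Big(\frac R\pi\Big)^N\frac{(3cR)^\nu}{\nu!}\qquad\text{for }\|w\|_1\leq3c .
\]
The set $\{\|w\|_1\leq3c\}$ has volume $(6c)^N/N!$.
Using $3cR\leq\nu/20$ and $\nu!\geq(\nu/e)^\nu$, we obtain
\[
\PP\big(\|Z\|_1\leq3c\big)\leq2\Big(\frac2\pi\Big)^N\frac{(3cR)^N}{N!}\cdot\frac{(3cR)^\nu}{\nu!}\leq2e^{\nu/20}\Big(\frac e{20}\Big)^\nu<\frac2{6^\nu}\leq\frac13 .
\]
This contradicts \eqref{eq:mass}.
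The fibre $F$ was chosen independently of $z$, so the theorem is proved. \qed

%-------------------------------------------------------------
\section{Proofs of Theorem \ref{th:B} and Corollary \ref{cor:B}}
%-------------------------------------------------------------

By Theorem \ref{th:scheme2} it suffices to show that $X$ is highly acyclic.
We need two known facts, and include their proofs.
The first appears, with various constants, in the work of He, Luo, Nie \& Zhang \cite{HLNZ} and of Veraar \cite{Veraar}.

\begin{lemma}\label{lem:signs}
Let $\varepsilon_1,\dots,\varepsilon_\ell$ be independent uniform signs, and let $P=\sum_{i<j}\theta_{ij}\varepsilon_i\varepsilon_j$ with real coefficients that are not all zero.
Then $\PP(P<0)>1/38$.
\end{lemma}

\begin{proof}
Normalise so that $\EE P^2=\sum\theta_{ij}^2=1$.
Put $Q:=\sum_{i<j}|\theta_{ij}|g_ig_j$, where the $g_i$ are independent standard Gaussians.
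A monomial in the signs has expectation $0$ or $1$, and the same monomial in the $g_i$ has at least this expectation.
Hence $\EE P^4\leq\EE Q^4$.
The form $Q$ has trace zero, so it has the law of $\sum\lambda_i(g_i^2-1)$ with $2\sum\lambda_i^2=1$.
Thus $\EE Q^4=3+48\sum\lambda_i^4\leq15$.

\medskip
H\"older's inequality gives $1\leq(\EE|P|)^{2/3}(\EE P^4)^{1/3}$, and so $\EE|P|\geq15^{-1/2}$.
Since $\EE P=0$, a second application gives
\[
\tfrac12\,\EE|P|=\EE\big(|P|\,\mathbf 1_{P<0}\big)\leq15^{1/4}\,\PP(P<0)^{3/4}.
\]
Therefore $\PP(P<0)\geq2^{-4/3}/15>1/38$.
\end{proof}

The second fact is a simple case of Agrachev's theory of intersections of real quadrics; see \cite{AL}.
We use the Vietoris--Begle theorem \cite[Thm.\,6.9.15]{Spanier} in the following form: a continuous surjection of compact semialgebraic sets with $j$-acyclic semialgebraic fibres induces isomorphisms in cohomology in degrees at most $j$.

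\begin{lemma}\label{lem:quadrics}
Let $q_1,\dots,q_r$, $r\geq0$, be quadratic forms on a Euclidean space $E$, and let $p$ be an integer with $r+1\leq p\leq\dim E$.
Assume that for every non-zero $\theta\in\R^r$ the form $q_\theta:=\sum\theta_iq_i$ is negative definite on some $p$-dimensional subspace.
Then
\[
Y:=\{y\in S(E):q_1(y)=\dots=q_r(y)=0\}
\]
is $(p-r-2)$-acyclic.
\end{lemma}

\begin{proof}
For $r=0$ the space $Y$ is a sphere and the statement is clear.
Let $r\geq1$, and put $e:=\dim E$ and $q:=(q_1,\dots,q_r)$.
For $\epsilon>0$ consider the compact semialgebraic sets
\[
C_\epsilon:=\{y\in S(E):|q(y)|\geq\epsilon\},\qquad
\widetilde C_\epsilon:=\{(\theta,y)\in S(\R^r)\times S(E):q_\theta(y)\geq\epsilon\}.
\]
The projection $\widetilde C_\epsilon\to C_\epsilon$ is onto, and its fibres are contractible spherical caps.
So the two sets have the same cohomology.

\medskip
Now project $\widetilde C_\epsilon$ to $S(\R^r)$.
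Let $E_\theta$ be the sum of the eigenspaces of $q_\theta$ with eigenvalue at least $\epsilon$.
By assumption $\dim E_\theta\leq e-p$.
The fibre over $\theta$ is empty if $E_\theta=0$.
Otherwise it deformation retracts onto $S(E_\theta)$, by shrinking the component in $E_\theta^\perp$ and normalising.
So the fibres have no cohomology in degrees $\geq e-p$, and the base has dimension $r-1$.
The Leray spectral sequence of this proper map gives $H^i(\widetilde C_\epsilon)=0$ for $i\geq e-p+r-1$.

\medskip
Every compact subset of $S(E)\setminus Y$ lies in some $C_\epsilon$.
Hence $H_i(S(E)\setminus Y)=0$ in the same range of degrees.
For $-1\leq j\leq p-r-2$, Alexander duality now gives
\[
\widetilde H^j(Y)\cong\widetilde H_{e-2-j}(S(E)\setminus Y)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}\label{sec:proofB}

We use the notation of Section \ref{sec:scheme2}.
Let $m':=m$ for the first inequality and $m':=2m$ for the second.
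Since $\ell^2-\ell+2=2(r+1)$, we may take
\[
n=38h\big(m'+2(r+1)\big).
\]
Put $p:=hM(m'+r+1)$, so that
\begin{equation}\label{eq:p}
\frac{nM}{38}-h(r+1)M=p .
\end{equation}

\begin{claim}\label{claim:acyclic}
The configuration space $X$ is $(p-r-2)$-acyclic.
\end{claim}

\begin{proof}
Give $E_0:=\map(B,\R^n)$ the inner product $\sum_b\ip{y(b)}{y'(b)}$, and consider the $r$ quadratic forms
\[
q_{ij}(y):=\sum_{b\in B}\ip{y(b)}{y(b+b_i+b_j)},\qquad1\leq i<j\leq\ell .
\]
Expand $y=\sum_\chi\chi\,c_\chi$ in the characters $\chi$ of $B$, with coefficients $c_\chi\in\R^n$.
Then
\[
\sum_{i<j}\theta_{ij}\,q_{ij}(y)=M\sum_\chi\Big(\sum_{i<j}\theta_{ij}\,\chi(b_i)\chi(b_j)\Big)|c_\chi|^2 .
\]
As $\chi$ varies, $(\chi(b_1),\dots,\chi(b_\ell))$ runs once through $\{\pm1\}^\ell$.
By Lemma \ref{lem:signs}, every non-trivial linear combination of the $q_{ij}$ is negative definite on a subspace of $E_0$ of dimension at least $nM/38$.

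\medskip
For $0\leq a\leq h$, let $X_a$ be the space of tuples $(y_1,\dots,y_a)$ that satisfy \eqref{eq:X1} and \eqref{eq:X2}.
Thus $X_0$ is a point and $X_h=X$.
Consider the forgetful map $X_a\to X_{a-1}$.
Once $y_1,\dots,y_{a-1}$ are fixed, the equations \eqref{eq:X2} are linear in $y_a$.
They define a subspace $E\subseteq E_0$ of codimension at most $(h-1)(r+1)M$.
The fibre is the common zero set of the forms $q_{ij}$ on the sphere of radius $\sqrt M$ in $E$.

\medskip
By \eqref{eq:p} we have $\dim E\geq p$, and every non-trivial combination of the $q_{ij}$ is negative definite on a $p$-dimensional subspace of $E$.
Lemma \ref{lem:quadrics} shows that every fibre is $(p-r-2)$-acyclic, and in particular non-empty.
The claim follows by applying the Vietoris--Begle theorem to each map in the tower $X_h\to\dots\to X_0$.
\end{proof}

The relevant test space is $V$ if $m'=m$, and $V^\pm$ if $m'=2m$.
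Its dimension is at most
\[
h(r+1)(M-1)+m'hM=p-h(r+1)\leq p-r-1 .
\]
So Claim \ref{claim:acyclic} provides the acyclicity required in Theorem \ref{th:scheme2}.
This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:B}}\label{sec:proofC}

Part (1) is Theorem \ref{th:B} with $h=1$ and $\ell=k$.
For part (2) we choose $h$ and $\ell$ with $h\ell\geq k$ and
\begin{equation}\label{eq:choice}
h\,(m+\ell^2-\ell+2)\leq m+6k\sqrt m .
\end{equation}
If $k\leq\lceil\sqrt m\rceil$, take $h=1$ and $\ell=k$.
Then \eqref{eq:choice} follows from $k-1<\sqrt m$.
Otherwise take $\ell=\lceil\sqrt m\rceil$, and let $h$ be the power of two with $k/\ell\leq h<2k/\ell$.
We have $m/\ell\leq\sqrt m$ and $\ell-1+2/\ell\leq2\sqrt m$, so
\[
h\,(m+\ell^2-\ell+2)\leq2k\Big(\frac m\ell+\ell-1+\frac2\ell\Big)\leq6k\sqrt m .
\]
Theorem \ref{th:B} now gives the bound for $K(m,k)$.
Making the same choice with $2m$ in place of $m$ gives the bound for $K^\pm(m,k)$, because $228\sqrt2<323$. \qed

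%-------------------------------------------------------------
\section{Concluding remarks: What remains of Knaster's conjecture?}\label{sec:remarks}
%-------------------------------------------------------------

For every fixed $k$ we have shown that
\[
1\leq\liminf_{m\to\infty}\frac{K(m,k)}m\leq\limsup_{m\to\infty}\frac{K(m,k)}m\leq2 .
\]
By Section \ref{sec:stiefel}, for a prime $k\geq7$ this upper bound cannot be reached by excluding $\Z/k$-equivariant maps $V_k(\R^n)\to S(W^{\oplus m})$.
Two gaps separate our results from the equality $K(m,k)=m+k-1$.

\medskip
The first is the factor $2$.
Proposition \ref{prop:measure} is available for all $m\leq n-2$.
The restriction $n>2m$ enters through Lemma \ref{lem:osc}, which gives decay only when $\alpha>n/2$.
We do not know whether the limit equals $1$ for every $k$.

\medskip
The second is the range $m<k^2$, where our bound has order $k\sqrt m$ rather than $m+k$.
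Proposition \ref{prop:measure}(1) excludes the simplest possible obstruction there.
Indeed, the uniform measure on an orthonormal $k$-frame has second moment at most $1/k$ in every unit direction, and some fibre supports a measure with this property as soon as $n\geq m+k+1$.
We do not know whether $K(m,k)\leq C(m+k)$ holds for all $m$ and $k$ with an absolute constant $C$.

\end{document}
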